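\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\one}{\mathbf{1}}
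\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\Lex}{\mathrm{Lex}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\cts}{\mathrm{cts}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Cofree $\infty$-operads for modes and stabilization with norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikolaus constructed the cofree stable, additive, preadditive and pointed $\infty$-operad on an $\infty$-operad with enough operadic limits. We extend his theorem to all modes, to operads without limits, and to equivariant operads. For operads with limits our construction is a colocalization exactly when it comes from a mode, and it lifts every colocalization of $\infty$-categories that is compatible with limits and functor categories. We determine exactly which $\infty$-operads have a cofree stable operad. For a finite group $G$ we obtain the cofree $G$-stable $G$-$\infty$-operad and a multiplicative Yoneda lemma with norms.
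\end{abstract}

\maketitle

\section{Introduction}

Let $\cO$ be an $\infty$-operad whose underlying $\infty$-category has finite limits, and assume that these are \emph{operadic}, that is, preserved by all functors $\Mul(x_1,\dots,x_n;-)$. Nikolaus \cite[Theorem 4.11 and its corollaries]{Nik} showed that the spectrum objects of $\cO$ form the cofree stable $\infty$-operad on $\cO$. In other words $\Sp(\cO)$ is stable and
\begin{equation}\label{eq:nik}
\Omega^\infty\colon \Alg^{\Lex}_{\cD}\big(\Sp(\cO)\big)\longrightarrow \Alg^{\Lex}_{\cD}(\cO)
\end{equation}
is an equivalence for all stable $\infty$-operads $\cD$. He proved the same for pointed objects, commutative monoids and commutative groups \cite[Theorem 5.7]{Nik}.

In this paper we ask how far this theorem extends. Which properties can take the place of these four? Which limits does $\cO$ need? Does the theorem survive in the presence of Hill--Hopkins--Ravenel norms, which are not exact functors?

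Recall that a \emph{mode} is an idempotent algebra $\cM$ in presentable $\infty$-categories. Each of the four properties is classified by a mode. We present $\cM$ as a symmetric monoidal localization of the presheaves on a small symmetric monoidal $\infty$-category $\cE$, and define an operad $\cM(\cO)\subseteq\Fun(\cE^\op,\cO)$ of $\cM$-objects in $\cO$. Our results are as follows.

\begin{itemize}
\item For every mode $\cM$ and every operad $\cO$, with no assumption on limits, $\cM(\cO)$ is the cofree $\cM$-operad on $\cO$ (Theorem \ref{thm:main}). For spectra this says that \eqref{eq:nik} holds for all $\cO$ once finite limits are replaced by the zero object and loops (Corollary \ref{cor:loops}).

\item On operads with a prescribed class of limits, $\cO\mapsto\cM(\cO)$ is a colocalization if and only if $\cM$ is a mode (Theorem \ref{thm:coloc}). In this way every colocalization of $\infty$-categories with these limits that is compatible with limits and functor categories lifts to operads (Proposition \ref{prop:all}). New cases include higher semiadditive and $K(n)$-local operads.

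\item If one insists on stable operads, the hypothesis on limits can be weakened but not removed. A cofree stable operad on $\cO$ exists if and only if the spectrum objects of $\cO$ are closed under pointwise finite operadic limits. The analogous criterion holds in the other three cases of \cite{Nik} (Theorem \ref{thm:exist}).

\item Theorems \ref{thm:main} and \ref{thm:coloc} are proved for $G$-$\infty$-operads, where $G$ is any finite group. We deduce that every $G$-$\infty$-operad with finite operadic $G$-limits has a cofree $G$-stable $G$-$\infty$-operad, for an intrinsically defined notion of $G$-stability (Theorem \ref{thm:Gstable}).
\end{itemize}

As an application, the mapping $G$-spectrum out of the unit is initial among exact lax normed functors to genuine $G$-spectra. We also determine the presentably normed $G$-stable categories whose identity is the initial exact lax normed endofunctor (Section \ref{sec:yoneda}). Proposition \ref{prop:all} and Theorem \ref{thm:exist} are proved only for $G=1$.

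\subsection*{Relation to other work}
The closest result is that of Nikolaus, which extends Lurie's stabilization of differentiable operads \cite[\S 6.2.4]{HA}. From \cite{Nik} we take the plan of embedding an operad into presheaves on its envelope, forming a Day convolution, and using a monoidal left adjoint in the presentable case. There the left adjoint is obtained case by case from internal mapping objects. These do not control norms, and we argue differently.

The theory of modes is developed in \cite{HA,GGN,Har,CSY}. Ben-Moshe and Schlank \cite{BS} construct a monoidal Yoneda map for every mode and study the Day convolution of higher commutative monoids. Nardin \cite{Nar} constructed the stabilization of $G$-$\infty$-categories. The universal property of $G$-spectra among presentably normed categories and colimit-preserving normed functors goes back to Nardin's thesis; see Cnossen--Haugseng--Lenz--Linskens \cite{CHLL} and Hilman--Juran--Stewart \cite{HJS}. Our equivariant theorem relates to these results as \cite{Nik} relates to \cite{GGN}: it concerns lax maps, and needs neither presentability nor the existence of norms. We rely on the foundations of Nardin--Shah \cite{NS} and of \cite{HJS}.

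\section{Equivariant operads and operadic limits}

Throughout, $G$ is a finite group and everything is parametrized over its orbit category \cite{Sha,NS}. Thus \emph{category} means $G$-$\infty$-category, \emph{operad} means $G$-$\infty$-operad, and \emph{normed} means $G$-symmetric monoidal. Functor categories, mapping spaces, limits, colimits, adjoints and presentability \cite{Hil,MW} are meant in the parametrized sense. We write $\cS$ for $G$-spaces with the cartesian normed structure. For $G=1$ all of these are the usual notions of \cite{HTT,HA}.

An \emph{object} of a category $\cC$ is an object of some fibre $\cC_{G/H}$, and statements about it are read after restricting to $H$. For a finite $G$-set $U$ we let $\cC_U$ be the product of the fibres over its orbits. We use the same letter for an operad and its underlying category. Given a map $f\colon U\to V$ to an orbit, an operad $\cO$ has spaces of operations $\Mul_f(x;y)$ for $x\in\cO_U$ and $y\in\cO_V$. In a normed category $\Mul_f(x;y)\simeq\Map(f_\otimes x,y)$, where $f_\otimes$ is the norm. Tensor products and the unit are the norms along fold maps. Every full subcategory of an operad spans a full suboperad.

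The $\infty$-category of operad maps $\cD\to\cO$ is denoted $\Alg_\cD(\cO)$. An \emph{operadic adjunction} $L\dashv R$ is an adjunction in the resulting homotopy $2$-category. It gives equivalences $\Mul_f(Lx;y)\simeq\Mul_f(x;Ry)$. It is an equivalence of operads as soon as the underlying adjunction is an equivalence, because unit and counit can be tested on objects. A normed functor whose underlying functor has a right adjoint has an operadic right adjoint. Indeed, \cite[Proposition 7.3.2.6]{HA} provides a relative right adjoint, and this preserves inert maps because it commutes with restriction.

\begin{definition}
A cone in an operad $\cO$ is an \emph{operadic limit} if all functors $\Mul_f(x;-)$ take it to a limit cone.
\end{definition}

If $\cO$ is a full suboperad of a normed category $\cC$, then a cone in $\cO$ that is a limit in $\cC$ is an operadic limit.

A normed category is \emph{presentably normed} if it is presentable and distributive. Distributivity means that
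\begin{equation}\label{eq:distr}
f_\otimes\Big(\colim_K p\Big)\simeq\colim_{f_*K} f_\otimes p
\end{equation}
for all $f\colon U\to V$ and all diagrams $p$ over $U$. Here an object of $f_*K$ over $V'\to V$ is an object $k$ of $K$ over $U\times_VV'$, and the diagram on the right sends it to the norm of $p(k)$ along $U\times_VV'\to V'$.

The next lemma is a saturation argument of the kind used in \cite[\S 3]{HJS}.

\begin{lemma}\label{lem:loc}
Let $\cZ$ be presentably normed and let $W_0$ be a set of morphisms closed under restriction. Let $\cZ'\subseteq\cZ$ consist of the objects all of whose restrictions are $W_0$-local, and let $W$ be the class of morphisms inverted by the reflection $L\colon\cZ\to\cZ'$. Assume that every $w\in W_0$, lying over an orbit $U$, satisfies
\begin{equation}\label{eq:compat}
f_\otimes(w,\id_z)\in W\qquad\text{for all } f\colon U\sqcup U'\to V \text{ and } z\in\cZ_{U'}.
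\end{equation}
Then $\cZ'$ is presentably normed and its inclusion has an operadic left adjoint.
\end{lemma}

\begin{proof}
Let $W'$ be the class of morphisms all of whose restrictions satisfy \eqref{eq:compat}. It contains $W_0$ and the equivalences, and satisfies two-out-of-three. A norm of a tuple of morphisms in $W'$ lies in $W$, as one sees by changing one component at a time.

Suppose that $w$ is a parametrized colimit, in the arrow category, of morphisms in $W'$. By \eqref{eq:distr}, $f_\otimes(w,\id_z)$ is a colimit of norms of tuples of morphisms in $W'$, and so lies in $W$. The same applies to restrictions of $w$. Hence $W'$ is closed under parametrized colimits. In particular it is closed under induction and under cobase change. Since $W$ is fibrewise the strongly saturated class generated by the inductions of morphisms in $W_0$, we get $W\subseteq W'$. Thus norms preserve $W$.

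It follows that $\Mul_f(Lx;y)\simeq\Mul_f(x;y)$ for $y\in\cZ'$. So $L$ extends to a relative left adjoint of the inclusion of operads. It is an operad map because $L$ commutes with restriction. It also follows that $\cZ'$ is normed, with norms $Lf_\otimes$, and that $L$ is normed. Every colimit cone in $\cZ'$ is the image under $L$ of one in $\cZ$, so $\cZ'$ inherits \eqref{eq:distr}.
\end{proof}

\section{Day convolution and presentations}

We use the following known results.

\begin{thm}\label{thm:found}
\begin{enumerate}
\item For a normed category $\cA$ and an operad $\cO$ there is an operad $\Fun(\cA,\cO)$, whose underlying category is the functor category, with an evaluation map inducing equivalences
\[
\Alg_\cD\big(\Fun(\cA,\cO)\big)\simeq\Alg_{\cD\times\cA}(\cO)
\]
for all operads $\cD$.
\item For a small normed category $\cB$, the operad $\cP(\cB)=\Fun(\cB^\op,\cS)$ is presentably normed and the Yoneda embedding $j\colon\cB\to\cP(\cB)$ is normed.
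\item Every normed functor from $\cB$ to a presentably normed category extends to a colimit-preserving normed functor on $\cP(\cB)$.
\item A small operad $\cO$ is a full suboperad of a small normed category $\Env(\cO)$ in which every object has the form $f_\otimes x$ with $x\in\cO_U$.
\item The unit of a normed category is its initial algebra over the terminal operad.
\end{enumerate}
\end{thm}

For $G=1$ see \cite{Gla} and \cite[\S\S 2.2.4, 2.2.6, 3.2.1, 4.8.1]{HA}. In general, (1), (4) and (5) are in \cite[\S\S 3.1, 2.8, 5]{NS}, and the first half of (2) is in \cite[\S 3.2]{NS}. The second half of (2) is Glasman's argument. The twisted arrow fibration of $\cB$ is normed, so it straightens to an operad map $\cB\times\cB^\op\to\cS$ \cite[Appendix A]{HJS}. The adjoint map $j$ is normed because norms in $\cP(\cB)$ are left Kan extensions, and these preserve representables. Part (3) is \cite[\S 6]{NS}, with a gap filled by \cite[Theorem A and \S 3]{HJS}. These sources treat the normed structure on the free cocompletion; applying their result to $j$ identifies that structure with Day convolution.

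Part (1) has three formal consequences. There is an exponential law $\Fun(\cA,\Fun(\cA',\cO))\simeq\Fun(\cA\times\cA',\cO)$. The construction $\Fun(\cA,-)$ preserves inclusions of full suboperads. It is also $2$-functorial, so it preserves operadic adjunctions.

For a small operad we put $\hO=\cP(\Env(\cO))$. This contains $\cO$ as a full suboperad, and evaluation at $f_\otimes x$ restricts to $\Mul_f(x;-)$ on $\cO$. Hence a cone in $\cO$ is an operadic limit exactly when it is a limit in $\hO$. If $\cO$ is presentably normed rather than small, we put $\hO=\cO$. Operads called $\cO$ are always of one of these two kinds.

\begin{lemma}\label{lem:initial}
Let $\cC$ be normed. The functor $\Map(\one,-)$ refines to an operad map $\cC\to\cS$, and every such refinement is initial in $\Alg_\cC(\cS)$.
\end{lemma}

\begin{proof}
After enlarging the universe we may assume that $\cC$ is small. By Theorem \ref{thm:found}(1), operad maps $\cC\to\cS$ are algebras in $\cP(\cC^\op)$ over the terminal operad. By (2) and (5) the initial one is the unit $I=\Map(\one,-)$. Let $A$ be any algebra whose underlying object is equivalent to $I$, with unit map $\eta\colon I\to A$. The multiplication is a left inverse of $\eta\otimes A$, so $\eta$ has a left inverse. Since $\pi_0\mathrm{End}(I)$ is commutative, $\eta$ is an equivalence.
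\end{proof}

\begin{corollary}\label{cor:ev}
Let $\cE$ and $\cB$ be small normed categories. Restriction along the unit of $\cE$ defines an operad map $\ev_\one\colon\Fun(\cE^\op,\cP(\cB))\to\cP(\cB)$, and this has an operadic left adjoint.
\end{corollary}

\begin{proof}
The map is obtained by applying $\Fun(\cB^\op,-)$ to $\ev_\one\colon\cP(\cE)\to\cS$, so it suffices to treat the latter. The normed colimit-preserving functor $\cS\to\cP(\cE)$ has an operadic right adjoint. This adjoint and $\ev_\one$ both refine $\Map(j\one,-)$, so they are equivalent by Lemma \ref{lem:initial}.
\end{proof}

\begin{definition}
A \emph{presentation} of a presentably normed category $\cC$ is a small normed category $\cE$ together with a fully faithful operad map $\cC\to\cP(\cE)$ that has an operadic left adjoint.
\end{definition}

\begin{lemma}\label{lem:pres}
Let $\cC$ be presentably normed and $\kappa$ a regular cardinal. Let $\cE\subseteq\cC$ be a small full normed subcategory, closed under $\kappa$-small fibrewise colimits and finite indexed coproducts, such that $\cC_V=\mathrm{Ind}_\kappa(\cE_V)$ for all orbits $V$. Then $\cE$ is a presentation of $\cC$, and $\cC\subseteq\cP(\cE)$ consists of the presheaves that take these colimits to limits. Such $\kappa$ and $\cE$ always exist.
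\end{lemma}

\begin{proof}
Let $\cN\subseteq\cP(\cE)$ be the localization formed by these presheaves. It contains $\cE$, and the inclusion $\cE\to\cN$ preserves the colimits in question. As $\cN$ is closed under $\kappa$-filtered colimits, the objects of $\cE_V$ are $\kappa$-compact in $\cN_V$. They generate $\cN_V$ under colimits, because $\cP(\cE)_V$ is generated by indexed coproducts of representables. Thus $\cN_V=\mathrm{Ind}_\kappa(\cE_V)$. The normed functor $\cP(\cE)\to\cC$ of Theorem \ref{thm:found}(3) factors through a functor $\cN\to\cC$. This preserves colimits and is the identity on $\cE$, so it is an equivalence.

For the last claim, restrictions, inductions and norms are composites of finitely many accessible functors. (Norms preserve filtered colimits by \eqref{eq:distr}, since $K\to f_*K$ is cofinal for filtered $K$.) We can therefore choose $\kappa$ such that all of them preserve $\kappa$-compact objects and all fibres are $\kappa$-compactly generated. Take for $\cE$ the $\kappa$-compact objects.
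\end{proof}

\section{Cofree operads for a mode}

Fix a presentably normed category $\cM$ and a presentation $\cM\subseteq\cP(\cE)$, with left adjoint $L$.

\begin{construction}
An \emph{$\cM$-object} of an operad $\cO$ is a functor $\Phi\colon\cE^\op\to\cO$ such that all presheaves $\Mul_f(x;\Phi(-))$ lie in $\cM$. We let $\cM(\cO)\subseteq\Fun(\cE^\op,\cO)$ be the full suboperad of $\cM$-objects, and write $u\colon\cM(\cO)\to\cO$ for the restriction of $\ev_\one$. The notation suppresses the dependence on $\cE$.
\end{construction}

\begin{lemma}\label{lem:basic}
Let $\cZ$ be presentably normed.
\begin{enumerate}
\item A functor $\Phi\colon\cE^\op\to\cZ$ is an $\cM$-object if and only if its limit-preserving extension $\bar\Phi\colon\cP(\cE)^\op\to\cZ$ inverts the $L$-equivalences.
\item $\cM(\cZ)$ is closed under limits in $\Fun(\cE^\op,\cZ)$. Limit-preserving functors between presentably normed categories preserve $\cM$-objects, and jointly conservative families of them detect $\cM$-objects.
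\item $\cM(\cP(\cB))=\Fun(\cB^\op,\cM)$, and $\cM(\cO)=\cM(\hO)\cap\Fun(\cE^\op,\cO)$.
\item If $\Phi\in\cM(\cZ)$ and $e\in\cE$, then $\Phi(e\otimes-)\in\cM(\cZ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\cZ$ the functors $\Mul_f(x;-)$ are exactly the corepresentable ones, and
\[
\Map(z,\bar\Phi(p))\simeq\Map\big(p,\Map(z,\Phi(-))\big).
\]
This gives (1), and (2) follows. By (1) we have $\cM(\cS)=\cM$, and (3) follows by applying (2) to the evaluation functors. For (4), the extension of $\Phi(e\otimes-)$ is $\bar\Phi(je\otimes-)$, and $je\otimes-$ preserves $L$-equivalences.
\end{proof}

\begin{proposition}\label{prop:pres}
If $\cZ$ is presentably normed, then so is $\cM(\cZ)$, and $u\colon\cM(\cZ)\to\cZ$ has an operadic left adjoint. In particular, if $u$ is an equivalence of categories, then it is an equivalence of operads.
\end{proposition}

\begin{proof}
Choose a presentation $\cZ\subseteq\cP(\cB)$. By Lemma \ref{lem:basic} we have
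\[
\cM(\cZ)=\Fun(\cB^\op,\cM)\cap\Fun(\cE^\op,\cZ)\ \subseteq\ \cP(\cE\times\cB).
\]
Each of the two suboperads being intersected is an accessible localization. Its inclusion has an operadic left adjoint, because Day convolution preserves operadic adjunctions. So its local equivalences are stable under the functors $f_\otimes(-,\id_z)$. Choose generating sets of local equivalences for both, closed under restriction. Lemma \ref{lem:loc} applies to their union. It shows that $\cM(\cZ)$ is presentably normed and operadically reflective in $\cP(\cE\times\cB)$. The left adjoint of $u$ is now the composite
\[
\cZ\subseteq\cP(\cB)\longrightarrow\cP(\cE\times\cB)\longrightarrow\cM(\cZ),
\]
in which the middle map comes from Corollary \ref{cor:ev}.
\end{proof}

\begin{definition}
A presentably normed category $\cC$ is an \emph{$\cM$-module} if $u\colon\cM(\cC)\to\cC$ is an equivalence of categories. We call $\cM$ a \emph{mode} if it is an $\cM$-module.
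\end{definition}

By Lemma \ref{lem:basic}(1), $\cM(\cC)$ is the category of limit-preserving functors $\cM^\op\to\cC$. This is the tensor product $\cM\otimes\cC$ of presentable categories \cite{HA,MW}, and $u$ is right adjoint to $\cC\to\cM\otimes\cC$. So these are the usual notions, and they do not depend on $\cE$.

\begin{lemma}\label{lem:idem}
Let $\cM$ be a mode and $\cZ$ presentably normed. Restriction along $\otimes\colon\cE\times\cE\to\cE$ defines an operad map $m\colon\cM(\cZ)\to\cM(\cM(\cZ))$ which is inverse to both $u_{\cM(\cZ)}$ and $\cM(u_\cZ)$. In particular $\cM(\cZ)$ is an $\cM$-module.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(2), $\cM(\cM(\cZ))$ is the full suboperad of $\Fun(\cE^\op\times\cE^\op,\cZ)$ on the functors that are $\cM$-objects in each variable. So $m$ is defined by Lemma \ref{lem:basic}(4). The maps $u_{\cM(\cZ)}$ and $\cM(u_\cZ)$ are the restrictions along the two inclusions $\cE\to\cE\times\cE$. Hence $m$ is a section of both, as a map of operads.

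Choose a presentation $\cZ\subseteq\cP(\cB)$. The functor underlying $u_{\cM(\cZ)}$ is a restriction of the equivalence $\Fun(\cB^\op,\cM(\cM))\to\Fun(\cB^\op,\cM)$ to full subcategories. It is thus fully faithful, and it has a section, so it is an equivalence. By Proposition \ref{prop:pres}, $u_{\cM(\cZ)}$ is an equivalence of operads. Therefore $m$ is an equivalence, and both maps are inverse to it.
\end{proof}

For the rest of this section $\cM$ is a mode. For an $\cM$-module $\cC$ let $a\colon\cC\to\cM(\cC)$ be the operad map inverse to $u$. We call $x^e=a(x)(e)$ the \emph{cotensor} of $x$ with $e\in\cE$. The functor $x\mapsto x^e$ preserves limits.

\begin{definition}
An \emph{$\cM$-operad} is a full suboperad $\cD$ of an $\cM$-module $\cC$ that is closed under cotensors with objects of $\cE$. A map $F\colon\cD\to\cO$ to an operad is \emph{continuous} if $e\mapsto F(x^e)$ is an $\cM$-object of $\cO$ for every $x\in\cD$. A map $F$ to another $\cM$-operad $\cD'\subseteq\cC'$ is \emph{linear} if it is continuous as a map to $\cC'$. Equivalently, $F(x^e)\simeq F(x)^e$ naturally in $e$.
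\end{definition}

The embedding into $\cC$ is part of the data, but serves only to specify the cotensors. In Sections \ref{sec:limits} and \ref{sec:stable} they will be determined by $\cD$.

\begin{thm}\label{thm:main}
Let $\cM$ be a mode. For every operad $\cO$, the suboperad $\cM(\cO)\subseteq\cM(\hO)$ is an $\cM$-operad. For every $\cM$-operad $\cD$, composition with $u$ is an equivalence
\[
\Alg^{\lin}_\cD\big(\cM(\cO)\big)\xrightarrow{\ \simeq\ }\Alg^{\cts}_\cD(\cO)
\]
between the full subcategories of linear and of continuous maps. Its inverse $\sigma$ is given by $(\sigma F)(x)(e)=F(x^e)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:idem}, $\cM(\hO)$ is an $\cM$-module with cotensors $\Phi^e=\Phi(e\otimes-)$. If $\Phi$ takes values in $\cO$, then so does $\Phi^e$. This proves the first claim. Since $u\colon\cM(\hO)\to\hO$ preserves limits, it takes linear maps to continuous maps.

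Let $\cD\subseteq\cC$ be an $\cM$-operad. Then $a$ restricts to an operad map $\cD\to\Fun(\cE^\op,\cD)$. Put
\[
\sigma F=F_*\circ a\colon\ \cD\longrightarrow\Fun(\cE^\op,\cD)\longrightarrow\Fun(\cE^\op,\cO).
\]
This is functorial in $F$. For continuous $F$ it lands in $\cM(\cO)$, and $u\circ\sigma F\simeq F$ naturally in $F$.

We check that $\sigma F$ is linear. By Lemma \ref{lem:basic}(2), applied to the evaluations $\cM(\hO)\to\hO$, it suffices to show that $e'\mapsto F((x^{e'})^e)$ is an $\cM$-object for all $x$ and $e$. As $(-)^e$ preserves limits, $e'\mapsto(x^{e'})^e$ is an $\cM$-object of $\cC$. Its value at $\one$ is $x^e$, so it is equivalent to $a(x^e)$. The claim is therefore the continuity of $F$ at the object $x^e\in\cD$.

Finally let $H\colon\cD\to\cM(\cO)$ be linear. This means that $H_*\circ a$ lands in $\cM(\cM(\hO))$. By Lemma \ref{lem:idem} we obtain equivalences of operad maps
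\[
\sigma(uH)\simeq\cM(u_{\hO})\circ H_*\circ a\simeq u_{\cM(\hO)}\circ H_*\circ a\simeq H,
\]
natural in $H$.
\end{proof}

\section{Operads with limits}\label{sec:limits}

Let $\cK$ be a set of small diagram shapes, parametrized over subgroups of $G$ and closed under restriction. We write $\Op^\cK$ for the $\infty$-category of small operads with operadic $\cK$-limits and maps preserving them. For $\cD\in\Op^\cK$ and any $\cO$, let $\Alg^\cK_\cD(\cO)$ consist of the maps taking $\cK$-limits to operadic limits.

We say that the presentation of $\cM$ is \emph{of type $\cK$} if there is a set of cones in $\cE^\op$, with shapes in $\cK$, such that $\cM$ consists of the functors $\cE^\op\to\cS$ taking these cones to limits. The $\cM$-objects of $\cO$ are then the functors taking these cones to operadic limits. By Lemma \ref{lem:pres}, every $\cM$ has such a presentation for some $\cK$. We call an $\cM$-operad $\cD\subseteq\cC$ \emph{$\cK$-complete} if it is small and closed under $\cK$-limits in $\cC$.

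\begin{lemma}\label{lem:restrict}
Let $\cM$ be a mode with a presentation of type $\cK$, let $\cD$ be a $\cK$-complete $\cM$-operad, and let $\cO$ be any operad. Then $u$ identifies $\Alg^\cK_\cD(\cO)$ with the $\infty$-category of those maps $\cD\to\cM(\cO)$ that preserve $\cK$-limits as functors to $\cM(\hO)$.
\end{lemma}

\begin{proof}
The maps in question are continuous, respectively linear, because the presentation is of type $\cK$. The functors $u$ and $\sigma$ of Theorem \ref{thm:main} respect the conditions, because limits in $\cM(\hO)$ are pointwise and cotensors preserve limits.
\end{proof}

\begin{thm}\label{thm:coloc}
Let $\cM$ be presentably normed with a presentation of type $\cK$. Then $\cO\mapsto\cM(\cO)$ is an endofunctor of $\Op^\cK$. The transformation $u$ makes it a colocalization if and only if $\cM$ is a mode. In that case the colocal objects are the $\cK$-complete $\cM$-operads, and for each such $\cD$ and each $\cO\in\Op^\cK$ we have an equivalence
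\[
u\colon\Alg^\cK_\cD\big(\cM(\cO)\big)\xrightarrow{\ \simeq\ }\Alg^\cK_\cD(\cO).
\]
\end{thm}

\begin{proof}
If $\cO\in\Op^\cK$, then $\cO$ is closed under $\cK$-limits in $\hO$. So $\cM(\cO)$ is closed under $\cK$-limits in the normed category $\cM(\hO)$. It therefore has operadic $\cK$-limits, and they are pointwise. Maps in $\Op^\cK$ preserve $\cM$-objects. Thus $\Fun(\cE^\op,-)$ restricts to the required endofunctor.

If $\cM$ is a mode, then $\cM(\cO)$ is a $\cK$-complete $\cM$-operad, and Lemma \ref{lem:restrict} gives the displayed equivalence. So $\cM(-)$ is right adjoint to the inclusion of these operads, with counit $u$.

Conversely, suppose that we have a colocalization. Then $u\colon\cM(\cM(\cO))\to\cM(\cO)$ is an equivalence for every small full suboperad $\cO\subseteq\cS$ closed under $\cK$-limits. Every small set of objects of $\cS$ lies in such an $\cO$, and $\cE$ is small. Taking the union, we find that $u\colon\cM(\cM)\to\cM$ is an equivalence.
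\end{proof}

For the rest of this section let $G=1$.

\begin{example}\label{ex:list}
In each line of the following table, $\cE$ is a full symmetric monoidal subcategory of $\cM$, the category $\cE^\op$ has $\cK$-limits, and $\cM=\Fun^\cK(\cE^\op,\cS)$ is a mode \cite{HA,GGN,Har}.
\begin{center}
\begin{tabular}{lll}
$\cM$ & $\cE$ & $\cK$\\ \hline
pointed spaces & $\{*,S^0\}$ & the empty diagram\\
commutative monoids & free of finite rank & finite sets\\
connective spectra & free of finite rank & finite sets\\
spectra & finite spectra & finite diagrams\\
$m$-commutative monoids & spans of $m$-finite spaces & $m$-finite spaces
\end{tabular}
\end{center}
The first four lines recover the colocalizations of \cite{Nik}. The last gives the cofree $m$-semiadditive operad on any operad with operadic limits over $m$-finite spaces. Bousfield localizations of $\Sp$ are modes as well \cite[\S 5]{CSY}. So, for suitable $\kappa$, every operad with $\kappa$-small operadic limits has a cofree $K(n)$-local and a cofree $T(n)$-local operad.
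\end{example}

Let $\Cat^\cK$ be the $\infty$-category of small categories with $\cK$-limits and functors preserving them. The next result rests on the familiar recognition of smashing localizations; compare \cite[\S 3]{GGN}.

\begin{proposition}\label{prop:all}
Let $\mathfrak A\subseteq\Cat^\cK$ be a full subcategory closed under limits and under $\cA\mapsto\Fun(I,\cA)$ for small $I$. Assume that every $\cC\in\Cat^\cK$ receives a map $R\cC\to\cC$ from an object of $\mathfrak A$ that induces equivalences $\Fun^\cK(\cA,R\cC)\simeq\Fun^\cK(\cA,\cC)$ for all $\cA\in\mathfrak A$. Then there is a mode $\cM$ with a presentation of type $\cK$ such that the colocalization $\cM(-)$ of $\Op^\cK$ induces $R$ on underlying categories.
\end{proposition}

\begin{proof}
By \cite[\S 4.8.1 and Lemma 4.8.4.2]{HA}, $\Cat^\cK$ is presentably symmetric monoidal with internal hom $\Fun^\cK$. It is generated under colimits by the free objects $F(I)$ on small categories. Being coreflective, $\mathfrak A$ is closed under colimits and retracts. For $\cA\in\mathfrak A$, the functor
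\[
\Map(\cA\otimes F(I),-)\simeq\Map(I,\Fun^\cK(\cA,-))
\]
inverts all maps $R\cC\to\cC$. So $\cA\otimes F(I)$ is a retract of its coreflection, and lies in $\mathfrak A$. It follows that $\cA\otimes X\in\mathfrak A$ for all $X$. Likewise the closure assumptions give $\Fun^\cK(X,\cA)\in\mathfrak A$ for all $X$.

A full subcategory of a presentable $\infty$-category that is closed under limits and colimits is reflective \cite{RS}. Let $\cA_0$ be the reflection of the unit. For $\cA\in\mathfrak A$ we have
\[
\Map(\cA_0\otimes X,\cA)\simeq\Map(\cA_0,\Fun^\cK(X,\cA))\simeq\Map(X,\cA),
\]
so the reflection is $\cA_0\otimes-$. By \cite[\S 4.8.2]{HA}, $\cA_0$ is an idempotent commutative algebra and $\mathfrak A$ is its category of modules. Hence $R\simeq\Fun^\cK(\cA_0,-)$.

Put $\cE=\cA_0^\op$ and $\cM=\Fun^\cK(\cA_0,\cS)$. The tensor product of $\cA_0$ preserves $\cK$-limits in each variable. So Lemma \ref{lem:loc} shows that $\cM\subseteq\cP(\cE)$ is a presentation, evidently of type $\cK$. Finally $\cM(\cM)=\Fun^\cK(\cA_0\otimes\cA_0,\cS)\simeq\cM$.
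\end{proof}

We now determine the exact hypothesis on limits. Let $\cO$ be any small operad. A \emph{cofree $\cK$-complete $\cM$-operad} on $\cO$ is a $\cK$-complete $\cM$-operad $\cQ$ with a map $\pi\in\Alg^\cK_\cQ(\cO)$ that induces equivalences $\Alg^\cK_\cD(\cQ)\simeq\Alg^\cK_\cD(\cO)$ for all $\cK$-complete $\cM$-operads $\cD$.

\begin{thm}\label{thm:exist}
Let $(\cM,\cE,\cK)$ be a line of the table in Example \ref{ex:list}. A small operad $\cO$ has a cofree $\cK$-complete $\cM$-operad if and only if every $\cK$-diagram of $\cM$-objects in $\cO$ has pointwise an operadic limit in $\cO$. The cofree object is then $\cM(\cO)$.
\end{thm}

\begin{proof}
The condition says that $\cM(\cO)$ is closed under $\cK$-limits in $\cM(\hO)$. If it holds, then $\cM(\cO)$ is cofree by Lemma \ref{lem:restrict}.

For the converse we build a test operad. In each line of the table, every $e\in\cE$ has a dual $e^\vee\in\cE$. So $x^e\simeq e^\vee\otimes x$ in every $\cM$-module. Let $\cC_0=\Fun(\mathrm{Fin}^\simeq,\cM)$ be the free presentably symmetric monoidal $\cM$-module on an object $t$. The $\cM$-object $e\mapsto t^e=e^\vee\otimes t$ is a fully faithful functor $\cE^\op\to\cC_0$ that preserves $\cK$-limits. Its image $\cD_0$ is therefore a $\cK$-complete $\cM$-operad.

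An object $X\in\cM(\cO)$ determines, functorially, a symmetric monoidal $\cM$-linear functor $\cC_0\to\cM(\hO)$ sending $t$ to $X$. This restricts to an operad map $H_X\colon\cD_0\to\cM(\cO)$ with $H_X(t^e)=X^e$. In particular $H_X$ preserves $\cK$-limits as a functor to $\cM(\hO)$.

Suppose that $\pi\colon\cQ\to\cO$ is cofree, and let $X\colon K\to\cM(\cO)$ be a diagram with $K\in\cK$. The diagram $uH_X$ in $\Alg^\cK_{\cD_0}(\cO)$ lifts to a diagram $H'$ in $\Alg^\cK_{\cD_0}(\cQ)$. By Lemma \ref{lem:restrict} we have $\sigma\pi\circ H'\simeq H_X$, so $X\simeq\sigma\pi\circ H'(t)$. By the same lemma $\sigma\pi\colon\cQ\to\cM(\hO)$ preserves $\cK$-limits. Hence the limit of $X$ in $\cM(\hO)$ is $\sigma\pi(\lim H'(t))$, which lies in $\cM(\cO)$.
\end{proof}

\begin{example}
Consider the stable case. Let $\cO\subseteq\cS$ consist of the spaces $\Omega^\infty X$ for spectra $X$ with countable homotopy groups. Nullary operations are points, so the operadic limits in $\cO$ are the limits of spaces that lie in $\cO$. The fibre of the cup square $K(\mathbb Z,2)\to K(\mathbb Z,4)$ is not an $H$-space, so $\cO$ lacks operadic pullbacks. Nevertheless it has a cofree stable operad, formed by the spectra with countable homotopy groups.

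On the other hand, let $\cO\subseteq\Sp$ consist of the finite sums of shifts of $H\mathbb Q$ and the finite sums of shifts of $H\mathbb F_p$. Both $H\mathbb Q$ and $H\mathbb F_p$ underlie spectrum objects of $\cO$. They have no product in $\cO$, since no object of $\cO$ receives nonzero maps from both. So $\cO$ has no cofree stable operad.
\end{example}

\section{Stable operads}\label{sec:stable}

We first record, still for $G=1$, a form of stabilization that is available for every operad. Let $\cE\subseteq\Sp$ consist of $0$ and the spheres $S^n$ for $n\in\mathbb Z$. Let $\cN\subseteq\cP(\cE)$ consist of the presheaves that take $0$ to a point and suspension squares to pullbacks.

By Lemma \ref{lem:loc}, $\cN$ is a symmetric monoidal localization. In it $j0$ is a zero object and $\Sigma jS^0\simeq jS^1$ is invertible, so $\cN$ is stable. The objects $jS^n$ are compact generators, and the colimit-preserving functor $\cN\to\Sp$ is fully faithful on them. Hence $\cN\simeq\Sp$, and we have a presentation of $\Sp$. We write $\Sp^\Omega(\cO)$ for the resulting operad of $\Omega$-spectra in $\cO$.

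A nonempty $\cM$-operad for this presentation is a full suboperad of a stable presentably symmetric monoidal $\infty$-category that contains $0$ and is closed under all shifts. Call such operads \emph{shift-stable}. Let $\Alg^\Omega$ denote the maps that take $0$ to an operadically terminal object and loop squares to operadic pullbacks.

\begin{corollary}\label{cor:loops}
For every $\infty$-operad $\cO$, the operad $\Sp^\Omega(\cO)$ is shift-stable or empty. For every shift-stable $\cD$ the functor
\[
\Omega^\infty\colon\Alg^\Omega_\cD\big(\Sp^\Omega(\cO)\big)\longrightarrow\Alg^\Omega_\cD(\cO)
\]
is an equivalence.
\end{corollary}

\begin{proof}
The right side consists of the continuous maps. The left side consists of the linear maps, because the zero object and the loops of a shift-stable operad are those of the ambient category. Apply Theorem \ref{thm:main}.
\end{proof}

Now let $G$ again be any finite group. By \emph{finite} limits we mean fibrewise finite limits and finite indexed products, and dually for colimits. We write $\Lex$ for this class $\cK$. A category is \emph{$G$-stable} if it has finite limits and colimits, its fibres are stable, and finite indexed coproducts and products agree via the Wirthm\"uller map \cite{Nar}. A functor between $G$-stable categories preserves finite limits if and only if it preserves finite colimits, and is then called \emph{exact}.

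We use that the category $\Sp_G$ of genuine $G$-spectra, with the Hill--Hopkins--Ravenel norms, is a presentably normed mode whose modules are the $G$-stable categories. Each presentably normed module receives a normed colimit-preserving functor from it. See \cite[Theorem D and \S 4]{HJS}, and also \cite[Theorem 5.4.10]{CHLL}.

Let $\cE\subseteq\Sp_G$ consist of the finite spectra. This is the smallest subcategory that contains the unit and is closed under finite colimits and desuspension. Its objects are the spectra $S^{-\rho}\otimes\Sigma^\infty K$, for a representation $\rho$ and a finite pointed equivariant complex $K$. Norms preserve this form; see \cite[Appendix D]{HJS} for finiteness. By Lemma \ref{lem:pres} with $\kappa=\omega$, $\cE$ is a presentation of type $\Lex$. Thus $\Sp_G(\cO)$ consists of the functors $\cE^\op\to\cO$ that take finite limits to operadic limits. We write $\Omega^\infty$ for $u$.

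\begin{definition}\label{def:Gstable}
A small operad $\cO$ is \emph{$G$-stable} if the following hold.
\begin{enumerate}
\item Its underlying category is $G$-stable.
\item Its finite limits are operadic.
\item Its finite colimits are operadic. That is, for $f\colon U\to V$, an object $y\in\cO_V$, and a diagram $p\colon K\to\cO$ over $U$ that is finite over each orbit, the map
\[
\Mul_f\Big(\colim_K p;\,y\Big)\longrightarrow\lim_{(f_*K)^\op}\Mul_f(p;y)
\]
is an equivalence.
\end{enumerate}
\end{definition}

For $G=1$, conditions (2) and (3) say that $\Mul(x_1,\dots,x_n;y)$ is left exact in each variable. For a normed category, (2) is automatic and (3) says that norms distribute over finite colimits.

\begin{thm}\label{thm:Gstable}
Let $\cO$ be a small operad with finite operadic limits. Then $\Sp_G(\cO)$ is $G$-stable, and for every $G$-stable operad $\cD$ the functor
\[
\Omega^\infty\colon\Alg^\Lex_\cD\big(\Sp_G(\cO)\big)\longrightarrow\Alg^\Lex_\cD(\cO)
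\]
is an equivalence. In particular $\Omega^\infty\colon\Sp_G(\cO)\to\cO$ is an equivalence if and only if $\cO$ is $G$-stable.
\end{thm}

\begin{proof}
By Theorem \ref{thm:coloc} it suffices to show that the $G$-stable operads are the $\Lex$-complete $\Sp_G$-operads. Since $\cE$ is generated by the unit under finite colimits and desuspension, the latter are the small full suboperads of presentably normed $G$-stable categories that are closed under finite limits and shifts. Such a suboperad is also closed under finite colimits. It satisfies (1) and (2), and it satisfies (3) by \eqref{eq:distr}.

Conversely let $\cD$ be $G$-stable. We first embed it into a presentably normed category in a way that preserves finite limits and finite colimits. For a diagram $p$ as in (3), let $w_p$ be the comparison map from its colimit in $\widehat\cD$ to its colimit in $\cD$. Let $W_0$ be the set of all norms $f_\otimes w_p$ in $\widehat\cD$. It is closed under restriction and under norms of tuples. One-point diagrams show that it contains the identities of all representable presheaves.

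Every object $z$ of $\widehat\cD$ is a colimit of representables. So for $w\in W_0$, formula \eqref{eq:distr} writes $f_\otimes(w,\id_z)$ as a colimit of morphisms in $W_0$. By Lemma \ref{lem:loc} the local objects form a presentably normed category $\cZ\subseteq\widehat\cD$. In view of \eqref{eq:distr}, condition (3) says precisely that $\cD\subseteq\cZ$. The inclusion $\iota\colon\cD\to\cZ$ preserves finite limits by (2). It preserves finite colimits because the maps $w_p$ have been inverted.

Let $\Sigma^\infty\colon\cZ\to\Sp_G(\cZ)$ be the operadic left adjoint from Proposition \ref{prop:pres}. Its target is $G$-stable by Lemma \ref{lem:idem}. The functor $\Sigma^\infty\iota$ preserves finite colimits, so it is exact. The underlying category of $\Sp_G(\cZ)$ is the $G$-stabilization of $\cZ$. By its universal property \cite[\S 7]{Nar},
\[
\Omega^\infty\colon\Fun^\Lex\big(\cD,\Sp_G(\cZ)\big)\longrightarrow\Fun^\Lex(\cD,\cZ)
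\]
is an equivalence. The unit $\iota\to\Omega^\infty\Sigma^\infty\iota$ is a universal arrow from $\iota$ to this equivalence, and is therefore invertible. Consequently
\[
\Mul_f(\Sigma^\infty\iota x;\Sigma^\infty\iota y)\simeq\Mul_f(\iota x;\Omega^\infty\Sigma^\infty\iota y)\simeq\Mul_f(x;y).
\]
So $\Sigma^\infty\iota$ is an exact and fully faithful operad map. Its image is closed under finite limits and shifts, as required.
\end{proof}

\begin{remark}
For $G=1$ this shows that Definition \ref{def:Gstable} agrees with \cite[Definition 4.1]{Nik}, where the image of the embedding is understood to be a stable subcategory. That characterization is stated without proof in \cite[Remark 4.3]{Nik}.
\end{remark}

\section{Initial lax normed functors}\label{sec:yoneda}

We end with the corresponding extension of \cite[Corollaries 6.8 and 6.9]{Nik}. A \emph{lax normed} functor is an operad map between normed categories.

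\begin{corollary}\label{cor:yoneda}
Let $\cM$ be a mode and $\cD$ an $\cM$-operad that is normed. Then $\Map(\one,-)$ lifts uniquely to a linear lax normed functor $\map(\one,-)\colon\cD\to\cM$, and this is initial in $\Alg^\lin_\cD(\cM)$. In particular, for a $G$-stable normed category whose norms distribute over finite colimits, the mapping $G$-spectrum $\map(\one,-)$ is initial among exact lax normed functors to $\Sp_G$.
\end{corollary}

\begin{proof}
The functor $\Map(\one,-)$ is the functor of nullary operations. So it is the restriction of a corepresentable functor on the ambient module, and is continuous. It is initial by Lemma \ref{lem:initial}. Apply Theorem \ref{thm:main} with $\cO=\cS$. For the last claim, the category is an $\Sp_G$-operad by Theorem \ref{thm:Gstable} if it is small, and by definition if it is presentably normed. Exact functors are linear, and $\map(\one,-)$ is exact.
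\end{proof}

\begin{corollary}
Let $\cC$ be presentably normed and $G$-stable. The identity is initial among the exact lax normed endofunctors of $\cC$ if and only if $\map(\one,-)\colon\cC\to\Sp_G$ is fully faithful. This holds for $\Sp_G$ itself and, for $G=1$, for every Bousfield localization of $\Sp$.
\end{corollary}

\begin{proof}
Let $c\colon\Sp_G\to\cC$ be the normed colimit-preserving functor and $r$ its operadic right adjoint. Then $r$ is exact and $\Omega^\infty r$ refines $\Map(\one,-)$. By Lemma \ref{lem:initial} and Corollary \ref{cor:yoneda}, $r\simeq\map(\one,-)$ is initial in $\Alg^\Lex_\cC(\Sp_G)$. Composition with $c$ is left adjoint to composition with $r$, so $cr$ is initial in $\Alg^\Lex_\cC(\cC)$. Its unique map to the identity is the counit, which is invertible exactly when $r$ is fully faithful.
\end{proof}

\end{document}
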